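\documentclass[twoside,11pt]{amsart}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\Aaa}{\mathcal{A}}
\newcommand{\Cee}{\mathcal{C}}
\newcommand{\Ree}{\mathcal{R}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\loe}{\leqslant}
\newcommand{\goe}{\geqslant}
\newcommand{\subs}{\subseteq}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\setof}[2]{\{#1\colon #2\}}
\newcommand{\map}[3]{#1\colon #2 \to #3}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
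\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Straightening Algebraic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bijections of Euclidean spaces which turn all curves of a given kind into polygonal lines. A {\em polygonal line} is the range of a one-to-one piecewise affine map defined on $\R$. We prove in ZFC that for every $n\goe3$ there is a bijection of $\R^n$ which maps each irreducible algebraic curve, in particular each circle, onto a locally finite polygonal line. Gardner and Mauldin used the continuum hypothesis to map all circles onto curves composed of countably many segments, and Mauldin asked whether this hypothesis is necessary. Our result shows that it is not. We also prove that the existence of a bijection which maps all real-analytic curves onto polygonal lines is equivalent to the continuum hypothesis.

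{\bf 2020 Mathematics Subject Classification:} Primary: 03E05, 03E50. Secondary: 03E75, 14P05, 14P20.

{\bf Keywords and phrases:} Algebraic curve, polygonal line, transcendence basis, grid, continuum hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Gardner and Mauldin \cite{GM} states that, under the continuum hypothesis (CH), for every $n\goe3$ there is a bijection of $\R^n$ which maps each circle onto a curve composed of countably many line segments. One can see where CH helps by building such a map one circle at a time. A new circle meets the earlier ones in a countable set, the images of these points are already fixed, and a path with countably many edges can be led through any countable set. If CH fails then there may be uncountably many images to visit, and in general no such path exists. Mauldin asked whether CH is necessary. The question is recorded in Miller's problem list \cite{Miller}, and we are not aware of an earlier construction which works when CH fails.

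Both answers have precedents. CH is equivalent to the statement that $\R\setminus\{0\}$ is a countable union of rationally independent sets (Erd\H os and Kakutani \cite{EK}), and also to the existence of an uncountable family of entire functions taking countably many values at each point (Erd\H os \cite{Erdos}). On the other hand, it is provable in ZFC that the plane is covered by countably many rotated graphs of functions (Davies \cite{Davies}), and that $\R^n$ splits into countably many sets without isosceles triangles (Schmerl \cite{Sch1}). Recursive partitions of $\R^3$ into curves, as in Jonsson and W\"astlund \cite{JW}, need no extra hypothesis either, but there a new curve only has to avoid the old ones. In our problem it has to meet them. A segment which meets many other segments is coplanar with each of them, and this may force it to cross segments which it ought to miss.

In this paper we show that CH is not necessary. We construct in ZFC, for all $d\goe2$ and $n\goe3$, a bijection $\map f{\R^d}{\R^n}$ which maps every irreducible algebraic curve onto a polygonal line. Moreover, each of these lines is a closed set and has only finitely many edges in any bounded region. The intersections are planned in advance. After reserving some points on each curve, we split the rest of $\R^d$ into countably many {\em grids}, that is, finite Cartesian products, so that every curve meets every grid in finitely many rows and finitely many further points. A grid can be drawn in $\R^3$ with straight rows and without false crossings. It then remains to join the pieces of each curve, and the reserved points are used to fill the gaps.

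The grids come from sorting points by the algebraic function which expresses them in terms of a transcendence basis, and by a box containing its arguments. This device is taken from Schmerl \cite{Sch1, Sch2}. We need in addition that every class is a {\em full} product, because a missing point of a grid would produce a false crossing. This is achieved by using maximal dyadic boxes.

Finally, we turn to real-analytic curves, where the answer is the opposite one. Here a straightening bijection exists if and only if CH holds, and the polygonal lines can never all be locally finite.

All our polygonal lines are one-to-one continuous images of $\R$, and we understand the word ``curve'' in Mauldin's question as allowing such sets. Whether the images of all circles can also be made compact is not decided here.

Section \ref{prelim} fixes the terminology and collects the facts about algebraic curves and functions which we use. In Section \ref{lines} we reduce the problem to the construction of a suitable partial map. The grids are built in Section \ref{grids} and the main theorem is proved in Section \ref{straight}. Section \ref{analytic} deals with analytic curves.

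\section{Preliminaries}\label{prelim}

This section contains the terminology and some standard algebra. General references are \cite{BCR} for real algebraic geometry, \cite{Lang} for field theory and \cite{Jech} for set theory.

\subsection{Notation}
We write $\cont=2^{\aleph_0}$, and $f[A]$ denotes the image of $A$ under $f$. A {\em segment} is a set of the form $[u,v]\subs\R^n$, where we allow $u=v$. A family of sets in $\R^n$ is {\em locally finite} if each bounded set meets only finitely many of its members. A {\em polygonal line} is the range of a one-to-one map $\map h\R{\R^n}$ which is affine on $[j,j+1]$ for every $j\in\Z$. The points $h(j)$ are its {\em vertices}. The line is {\em proper} if $|h(t)|\to\infty$ as $|t|\to\infty$. A proper polygonal line is a closed set homeomorphic to $\R$, and its edges form a locally finite family.

Let $K$ be a subfield of $\R$. A {\em $K$-line} is a straight line passing through two distinct points of $K^n$. Note that every segment with ends in $K^n$ lies on a $K$-line. For $x\in\R^d$ we denote by $\trdeg(x/K)$ the transcendence degree over $K$ of the field generated by $K$ and the coordinates of $x$.

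\subsection{Algebraic curves}
An {\em algebraic set} is the set of common real zeros of a family of real polynomials. It is {\em defined over $K$} if the polynomials can be taken with coefficients in $K$. An {\em algebraic curve} in $\R^d$ is an infinite algebraic set all of whose proper algebraic subsets are finite. Thus our algebraic curves are irreducible, and two distinct ones have finite intersection. Every circle is an algebraic curve. For $d\goe2$ there are exactly $\cont$ algebraic curves in $\R^d$, and they cover $\R^d$.

\begin{lemma}\label{curves} Let $K$ be a real closed subfield of\/ $\R$ and let $x\in\R^d$.
\begin{enumerate}
\item[(a)] Every finite algebraic set defined over $K$ is contained in $K^d$.
\item[(b)] If\/ $\trdeg(x/K)=1$ then $x$ lies on exactly one algebraic curve defined over $K$.
\item[(c)] If $x$ lies on an algebraic curve defined over $K$ then $\trdeg(x/K)\loe1$.
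\item[(d)] For every algebraic curve $C$ there are $i\loe d$ and rationals $u\ne0$, $v$ such that the $i$-th coordinate takes on $C$ all the values $ut+v$, $0<t<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Tarski's theorem, $K$ is an elementary subfield of $\R$. This gives (a).

(b) Let $I$ be the ideal of polynomials over $K$ vanishing at $x$. Since $K$ is algebraically closed in $K(x)$, the extension $K(x)/K$ is regular, so the complex zeros of $I$ form an irreducible complex curve. The set of real zeros of $I$ contains $x$, so it is infinite by (a). Hence it is an algebraic curve. Uniqueness follows from (a), applied to the intersection of two curves.

(c) Suppose $x$ lies on a curve $C$ defined over $K$ and, say, the coordinates $x_1,\dots,x_e$, where $e\goe2$, form a transcendence basis of $K(x)$ over $K$. Let $L$ be the real closure of $K(x_2,\dots,x_e)$ in $\R$. The curve constructed in (b) for $x$ and $L$ is contained in $C$, so it equals $C$. Therefore the second coordinate is constant on $C$. By elementarity $C$ has a point in $K^d$, so $x_2\in K$, a contradiction.

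(d) Some coordinate projection of $C$ is infinite. It is semialgebraic, so it contains an interval.
\end{proof}

\subsection{Algebraic functions}
Let $Q\subs\R^k$ be a product of open intervals. A function $\map\phi Q\R$ is {\em algebraic over $K$} if it is real-analytic and satisfies $p(t,\phi(t))=0$ on $Q$ for some nonzero polynomial $p$ over $K$. These functions form a $K$-algebra closed under partial derivatives. If $K=\Q$ then we simply say {\em algebraic}; there are only countably many algebraic functions on $Q$. A map into $\R^d$ is algebraic if its coordinates are.

\begin{lemma}\label{functions} Let $b=(b_1,\dots,b_k)\in Q$ be algebraically independent over a field $K\subs\R$.
\begin{enumerate}
\item[(a)] A function on $Q$ which is algebraic over $K$ and vanishes at $b$ is identically zero.
\item[(b)] Every real which is algebraic over $\Q(b)$ is the value at $b$ of an algebraic function defined near $b$.
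\item[(c)] If $\map\phi Q{\R^d}$ is algebraic and $T\subs\{1,\dots,k\}$ then the transcendence degree of $\phi(b)$ over $\Q(b_j\colon j\notin T)$ equals the rank of the vectors $\partial_j\phi(b)$, $j\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The analytic functions on $Q$ form an integral domain. So if $\phi\ne0$ then we can divide $p$ by a power of its last variable and assume that $p(t,0)$ is a nonzero polynomial. Then $p(b,0)\ne0$, whence $\phi(b)\ne0$. For (b), apply the implicit function theorem to the minimal polynomial. Part (c) is the Jacobian criterion in characteristic zero \cite[Ch. VIII, \S5]{Lang}, because the derivation $\partial/\partial b_j$ of $\Q(b)$ extends uniquely to algebraic extensions and sends $\phi(b)$ to $\partial_j\phi(b)$.
\end{proof}

\section{Polygonal lines and partial maps}\label{lines}

Throughout this section $n\goe3$. We show that countably many disjoint segments can be joined into a polygonal line which avoids all unwanted points, and we use this to extend partial maps to bijections.

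\begin{lemma}\label{join} Let $K$ be a subfield of\/ $\R$ over which $\R$ has infinite transcendence degree. Let $\Aaa$ be a countable family of pairwise disjoint segments with ends in $K^n$. Then there is a polygonal line $\Gamma\supseteq\bigcup\Aaa$ such that $\Gamma\setminus\bigcup\Aaa$ has cardinality $\cont$ and meets no $K$-line. If $\Aaa$ is locally finite then $\Gamma$ can be chosen proper.
\end{lemma}

\begin{proof}
We use the following observation.
\begin{enumerate}
\item[($*$)] If $p\in L^n$ and the coordinates of $y$ are algebraically independent over a field $L$, then $[p,y]\setminus\{p\}$ meets no $L$-line.
\end{enumerate}
Otherwise $y$ would belong to the affine hull of $p$ and an $L$-line. This hull has dimension at most $2<n$, so it lies in a hyperplane defined over $L$.

Fix points $w_j$ ($j\in\omega$) and $y_j$ ($j\in\Z$) whose coordinates, taken all together, are algebraically independent over $K$. Translation by rational vectors preserves this property, so each of these points may be moved into any nonempty open set. Arrange that $|w_j|\to\infty$, and let $K'$ be generated over $K$ by the coordinates of the $w_j$. No $w_j$ lies on a $K$-line. Hence, adding the singletons $\{w_j\}$ to $\Aaa$, we get an infinite family of pairwise disjoint segments with ends in $(K')^n$. Enumerate it without repetitions as $[p_j,q_j]$, $j\in\Z$, and set
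$$W_j=\bigl([q_j,y_j]\cup[y_j,p_{j+1}]\bigr)\setminus\{q_j,p_{j+1}\},\qquad \Gamma=\bigcup_{j\in\Z}\bigl([p_j,q_j]\cup W_j\bigr).$$
Apply ($*$) to the field generated over $K'$ by the coordinates of all $y_l$ with $l\ne j$. It shows that $W_j$ misses all $K$-lines, all the segments $[p_l,q_l]$ and all $W_l$ with $l\ne j$. Also, the points $q_j,y_j,p_{j+1}$ are not collinear. Thus $\Gamma$ is a polygonal line with the required properties.

Assume now that $\Aaa$ is locally finite. Then the distance from $[p_j,q_j]$ to the origin tends to infinity with $|j|$, and so does $R_j=\min\{|q_j|,|p_{j+1}|\}$. Choose $y_j$ within distance $1$ of a vector of length $R_j$ orthogonal to both $q_j$ and $p_{j+1}$. Then all points of $W_j$ have norm at least $R_j/\sqrt2-1$, so $\Gamma$ is proper.
\end{proof}

In the next statement, $P_\al$ is the set of points reserved for filling the image of $C_\al$, and $Z_\al$ is the part of this image which has been drawn in advance.

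\begin{prop}\label{extend} Let $F$ be a subfield of\/ $\R$ over which $\R$ has transcendence degree $\cont$. Let $P_\al\subs C_\al$ be sets, $\al<\cont$, and let
$$X=\bigcup_{\al<\cont}C_\al,\qquad X^*=X\setminus\bigcup_{\al<\cont}P_\al.$$
Let $\map g{X^*}{\R^n}$ be one-to-one. For each $\al$ let $\Aaa_\al$ be a countable family of pairwise disjoint segments with ends in $F^n$, and let $Z_\al=\bigcup\Aaa_\al$. Assume that for all $\al,\beta<\cont$:
\begin{enumerate}
\item[(1)] $|P_\al|=\cont$, and $P_\beta\cap C_\al=\emptyset$ if $\al<\beta$;
\item[(2)] the set $C_\al\cap\bigcup_{\gamma<\al}P_\gamma$ is countable;
\item[(3)] $Z_\al\cap g[X^*]=g[C_\al\cap X^*]$;
\item[(4)] $Z_\al\cap Z_\beta\subs g[X^*]$ if $\al\ne\beta$.
\end{enumerate}
Then $g$ extends to a bijection $\map fX{\R^n}$ such that every $f[C_\al]$ is a polygonal line. If the sets in {\rm(2)} are finite and the families $\Aaa_\al$ are locally finite, then these lines can be chosen proper.
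\end{prop}

\begin{proof}
By (1) the sets $P_\al$ are pairwise disjoint. Let $Z=\bigcup_{\al<\cont}Z_\al$; by (3) we have $g[X^*]\subs Z$. Enumerate $\R^n$ as $\setof{z_\al}{\al<\cont}$. We define polygonal lines $\Gamma_\al$ and the maps $f\restriction P_\al$ by recursion. Writing
$$D_\al=f\Bigl[C_\al\cap\bigcup_{\beta<\al}P_\beta\Bigr],\qquad O_\al=Z\cup\bigcup_{\beta<\al}\Gamma_\beta,$$
we require that:
\begin{enumerate}
\item[(i)] $\Gamma_\al\cap O_\al=Z_\al\cup D_\al$;
\item[(ii)] $f$ maps $P_\al$ bijectively onto $\Gamma_\al\setminus(g[X^*]\cup D_\al)$;
\item[(iii)] $z_\al\in O_\al\cup\Gamma_\al$.
\end{enumerate}

Suppose that this has been done for all $\beta<\al$. First note that
\begin{equation}\label{miss}
f[P_\beta]\cap Z_\al=\emptyset\qquad\text{for }\beta<\al.
\end{equation}
Indeed, by (i) and (ii) a point of $f[P_\beta]\cap Z$ belongs to $Z_\beta\setminus g[X^*]$, so by (4) it is not in $Z_\al$. In particular, $D_\al$ is a countable subset of $O_\al$ disjoint from $Z_\al$.

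Let $K$ be generated over $F$ by the coordinates of $z_\al$, of the points of $D_\al$ and of the vertices of $\Gamma_\beta$ for $\beta<\al$. We have added fewer than $\cont$ generators, so $\R$ has infinite transcendence degree over $K$. The set $O_\al$ is covered by $K$-lines. Let $\Aaa$ consist of the members of $\Aaa_\al$, the singletons of the points of $D_\al$ and, in case $z_\al\notin O_\al$, the singleton $\{z_\al\}$. Lemma \ref{join} gives a polygonal line $\Gamma_\al$ satisfying (i) and (iii), which is proper under the additional assumptions. The set $\Gamma_\al\setminus O_\al$ has cardinality $\cont$, so we can define $f\restriction P_\al$ as in (ii).

We check that $f$ is one-to-one. By (ii), $f[P_\al]$ misses $g[X^*]$. If $\beta<\al$ then $f[P_\beta]\cap\Gamma_\al\subs D_\al$ by (i) and \eqref{miss}, so $f[P_\beta]$ misses $f[P_\al]$.

Next, $D_\al$ is disjoint from $g[X^*]$, so (i) and (3) give $\Gamma_\al\cap g[X^*]=g[C_\al\cap X^*]$. Using (1) and (ii) we get
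$$f[C_\al]=g[C_\al\cap X^*]\cup D_\al\cup f[P_\al]=\Gamma_\al.$$
Finally, $Z_\al\subs\Gamma_\al$ for all $\al$, so by (iii) the lines $\Gamma_\al$ cover $\R^n$. Hence $f$ is onto.
\end{proof}

Under CH nothing has to be drawn in advance, and we recover the theorem of Gardner and Mauldin in the following form.

\begin{corollary}[cf. \cite{GM}]\label{underCH} Assume CH. Let $\Cee$ be a family of $\cont$ sets, each of cardinality $\cont$, whose pairwise intersections are countable. Then there is a bijection from $\bigcup\Cee$ onto $\R^n$ which maps each member of\/ $\Cee$ onto a polygonal line.
\end{corollary}

\begin{proof}
Enumerate $\Cee$ without repetitions as $\setof{C_\al}{\al<\omega_1}$. Apply Proposition \ref{extend} with $F=\Q$, $P_\al=C_\al\setminus\bigcup_{\beta<\al}C_\beta$, $g=\emptyset$ and $\Aaa_\al=\emptyset$.
\end{proof}

\section{Charts and grids}\label{grids}

Here we describe how algebraic curves pass through the points of $\R^d$, where $d\goe2$. In this section ``curve'' means an algebraic curve in $\R^d$.

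Fix a transcendence basis $B$ of $\R$ over $\Q$ which is a dense subset of $(0,1)$; any basis can be brought to this form by adding rationals to its elements. For a finite set $S\subs B$ let $K_S$ be the field of reals algebraic over $\Q(S)$. It is real closed, and $K_S\cap K_{S'}=K_{S\cap S'}$. So for every $x\in\R^d$ there is a least finite set $S$ with $x\in(K_S)^d$, which we denote by $\supp(x)$. Write $\dim(x/S)=\trdeg(x/K_S)$. Since $S\setminus\supp(x)$ is algebraically independent over $K_{\supp(x)}$, we have
\begin{equation}\label{indep}
\dim(x/S)=\dim\bigl(x/S\cap\supp(x)\bigr).
\end{equation}
We say that $S$ {\em supports} a curve if the curve is defined over $K_S$. Every curve is supported by some finite set.

\begin{definition}
A {\em box} is a set $Q=I_1\times\dots\times I_k\subs(0,1)^k$, where $I_1<\dots<I_k$ are pairwise disjoint open dyadic intervals of the same length. Put $B(Q)=Q\cap B^k$. For $k=0$ there is one box, consisting of the empty tuple.

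Let $x\in\R^d$ and let $b=(b_1,\dots,b_k)$ be the increasing enumeration of $\supp(x)$. By Lemma \ref{functions}(b) there is a box containing $b$ which carries an algebraic map $\phi$ with $\phi(b)=x$. Two boxes which meet are nested, so there is a largest such box $Q$. By Lemma \ref{functions}(a) the map $\map\phi Q{\R^d}$ is unique. We call it the {\em chart of} $x$.
\end{definition}

There are only countably many charts. The point of taking the largest box is the following.

\begin{lemma}\label{chart} Let $\map\phi Q{\R^d}$ be the chart of some point, and let $b'\in B(Q)$. Then $\partial_j\phi(b')\ne0$ for all $j$, the tuple $b'$ enumerates $\supp(\phi(b'))$, and $\phi$ is the chart of $\phi(b')$.
\end{lemma}

\begin{proof}
Let $\phi$ be the chart of $x=\phi(b)$, where $b$ enumerates $\supp(x)$. By Lemma \ref{functions}(c) with $T=\{j\}$, we have $b'_j\in\supp(\phi(b'))$ if and only if $\partial_j\phi(b')\ne0$. By Lemma \ref{functions}(a), this condition does not depend on $b'\in B(Q)$. It holds for $b$, which proves the first two statements. Suppose $\psi$ is an algebraic map on a box strictly larger than $Q$ and $\psi(b')=\phi(b')$. Then $\psi$ extends $\phi$, again by Lemma \ref{functions}(a). So $\psi(b)=x$, contrary to the maximality of $Q$.
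\end{proof}

It follows that each chart $\phi$ is one-to-one on $B(Q)$ and that the sets $X_\phi=\phi[B(Q)]$ form a partition of $\R^d$.

Fix a chart $\map\phi Q{\R^d}$ with $k$ variables. Call $j,l\in\{1,\dots,k\}$ {\em equivalent} if the nonzero vectors $\partial_j\phi(b)$ and $\partial_l\phi(b)$ are parallel. This is expressed by the vanishing of algebraic functions, so it does not depend on $b\in B(Q)$. The equivalence classes will be called the {\em blocks} of $\phi$. Write $S(b,T)=\setof{b_j}{j\notin T}$. By Lemma \ref{functions}(c), for a nonempty set $T\subs\{1,\dots,k\}$ we have
\begin{equation}\label{block}
\dim\bigl(\phi(b)/S(b,T)\bigr)=1\iff T\text{ is contained in a block}.
\end{equation}
Given $x=\phi(b)$ and a block $T$, let $C(x,T)$ be the unique curve through $x$ which is supported by $S(b,T)$; see Lemma \ref{curves}(b).

\begin{lemma}\label{through} Let $x=\phi(b)$, where $b\in B(Q)$, and let $C$ be a curve supported by a finite set $S$.
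\begin{enumerate}
\item[(a)] If $T$ is a block and $b'\in B(Q)$ agrees with $b$ outside $T$, then $C(\phi(b'),T)=C(x,T)$.
\item[(b)] If $x\in C$ and $\supp(x)\not\subs S$, then $\setof j{b_j\notin S}$ is contained in a block $T$, and $C=C(x,T)$.
\item[(c)] If $C=C(x,T)$ for a block $T$, then $S(b,T)\subs S$.
\item[(d)] If $T\ne T'$ are blocks then $C(x,T)\ne C(x,T')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K=K_{S(b,T)}$ and let $p$ be a polynomial over $K$ vanishing on $C(x,T)$. In the function $p\circ\phi$ substitute $b_j$ for the $j$-th variable, for all $j\notin T$. The resulting function of the remaining variables is algebraic over $K$, since a nonzero rational polynomial stays nonzero under such a substitution. It vanishes at $(b_j)_{j\in T}$, so by Lemma \ref{functions}(a) it vanishes everywhere. Hence $\phi(b')\in C(x,T)$. This curve is supported by $S(b',T)=S(b,T)$, so it equals $C(\phi(b'),T)$.

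(b) Let $T_0=\setof j{b_j\notin S}$. We have $\dim(x/S)=1$, by the assumption and Lemma \ref{curves}(c). By \eqref{indep} and \eqref{block}, $T_0$ is contained in a block $T$. Then $S(b,T)\subs S$, so both $C$ and $C(x,T)$ are curves through $x$ supported by $S$. They are equal by Lemma \ref{curves}(b).

(c) As $B$ is dense, there is $b'\in B(Q)$ which agrees with $b$ outside $T$ and satisfies $b'_j\notin S$ for $j\in T$. By (a) we have $\phi(b')\in C$. By (b), the set $\setof j{b'_j\notin S}$ is contained in a block. It contains $T$, so it equals $T$.

(d) If the curves were equal then (c), applied with $S=S(b,T')$, would give $S(b,T)\subs S(b,T')$. This is false.
\end{proof}

\begin{definition}
A {\em grid} is a nonempty set $X$ identified with a product $Y_1\times\dots\times Y_r$, where $r\goe0$. A {\em row in direction $i$} is a subset of $X$ obtained by fixing all coordinates except the $i$-th one. Rows in different directions are regarded as distinct, even if they are equal as sets.
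\end{definition}

Grouping the variables into blocks makes each $X_\phi$ a grid whose rows lie on curves. We still have to reserve points on every curve, and to do it without destroying the product structure.

\begin{theorem}\label{decomposition} Let $\setof{C_\al}{\al<\cont}$ enumerate without repetitions all algebraic curves in $\R^d$. There are sets $P_\al\subs C_\al$ of cardinality $\cont$, a partition of $X^*=\R^d\setminus\bigcup_{\al<\cont}P_\al$ into countably many grids, and an assignment of a curve $C(L)\supseteq L$ to each row $L$ of each of these grids, such that:
\begin{enumerate}
\item[(G1)] $P_\beta\cap C_\al=\emptyset$ for $\al<\beta$, and $C_\al\cap\bigcup_{\beta<\al}P_\beta$ is finite;
\item[(G2)] if two distinct rows $L,L'$ have a common point then $C(L)\ne C(L')$;
\item[(G3)] for every curve $C$ and every grid $X$ of the partition, only finitely many rows $L$ of $X$ satisfy $C(L)=C$, and these rows cover all but finitely many points of $C\cap X$.
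\end{enumerate}
\end{theorem}

\begin{proof}
Choose a finite set $S_\al$ supporting $C_\al$. Split $B$ into $\cont$ pairwise disjoint sets of cardinality $\cont$, indexed by $\al<\cont$, and remove $\bigcup_{\beta\loe\al}S_\beta$ from the $\al$-th one. What remains is a set $B_\al$ of cardinality $\cont$. Take $i,u,v$ for $C_\al$ as in Lemma \ref{curves}(d), and for $t\in B_\al$ choose a point $x_t\in C_\al$ whose $i$-th coordinate is $ut+v$. Then $t\in\supp(x_t)$. Let $P_\al=\setof{x_t}{t\in B_\al}$ and $P=\bigcup_{\al<\cont}P_\al$. Clearly $|P_\al|=\cont$.

Suppose $t\in B_\beta$ and $x_t\in C_\al$, where $\al\ne\beta$. The set $C_\al\cap C_\beta$ is finite, so $\supp(x_t)\subs S_\al\cup S_\beta$ by Lemma \ref{curves}(a). Since $t\notin S_\beta$, we get $t\in S_\al$. This is impossible if $\al<\beta$, and in any case it leaves only finitely many possibilities for $t$. So (G1) holds.

Fix a chart $\map\phi Q{\R^d}$, where $Q=I_1\times\dots\times I_k$. By a {\em rectangle} we mean a set $A_1\times\dots\times A_k$ with $A_j\subs B\cap I_j$.

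\begin{claim} The set $N=\setof{b\in B(Q)}{\phi(b)\notin P}$ is a union of countably many pairwise disjoint rectangles. \end{claim}

\begin{proof}
Let $E_j$ be the set of those $t\in B\cap I_j$ for which $x_t$ is defined and belongs to $X_\phi$. For $t\in E_j$ write $x_t=\phi(c(t))$ with $c(t)\in B(Q)$. Since $t\in\supp(x_t)$, the $j$-th entry of $c(t)$ is $t$. Also, if $\phi(b)=x_t$ then $t$ is one of the entries of $b$. Hence $N=\bigcap_{j\loe k}N_j$, where
$$N_j=\setof{b\in B(Q)}{b_j\notin E_j\ \text{ or }\ b\ne c(b_j)}.$$
The set $N_j$ is the union of the rectangle $\setof b{b_j\notin E_j}$ and the rectangles
$$\setof b{b_j\in E_j,\ c(b_j)_l\in U,\ b_l\notin U},$$
where $l\ne j$ and $U$ is an interval with rational ends. Rectangles are closed under finite intersections, so $N$ is a countable union of rectangles. The union can be made disjoint, because the complement of a rectangle is a finite disjoint union of rectangles.
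\end{proof}

Let $T_1,\dots,T_r$ be the blocks of $\phi$. For each nonempty rectangle $A_1\times\dots\times A_k$ given by the Claim, we regard its image $X$ under $\phi$ as the grid $Y_1\times\dots\times Y_r$, where $Y_i=\prod_{j\in T_i}A_j$. Doing this for all charts, we obtain a partition of $X^*$ into countably many grids. If $L$ is a row of $X$ in direction $i$, let $C(L)=C(x,T_i)$ for $x\in L$. By Lemma \ref{through}(a) this does not depend on $x$, and therefore $L\subs C(L)$.

Two distinct rows with a common point have different directions, so (G2) follows from Lemma \ref{through}(d). If $C(L)=C_\al$ then, by Lemma \ref{through}(c), all the variables which are fixed along $L$ have their values in $S_\al$. There are only finitely many such rows in $X$. By Lemma \ref{through}(b) they cover all points $x\in C_\al\cap X$ with $\supp(x)\not\subs S_\al$. Only finitely many points of $X$ have support contained in $S_\al$, so (G3) holds.
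\end{proof}

\section{Straightening the curves}\label{straight}

We now draw the grids and complete the construction.

\begin{lemma}\label{draw} Let $n\goe3$, let $p\in\Q^n$ and let $H\subs(0,1)$ be a set of cardinality $\cont$ which is linearly independent over $\Q$. Let $X$ be a grid of cardinality at most $\cont$. Then there are a one-to-one map $\map gX{\Q(H)^n}$ and, for each row $L$, a segment $\sigma(L)$ with ends in $\Q(H)^n$, such that all these points and segments lie in the open unit ball around $p$, and:
\begin{enumerate}
\item[(a)] $g(x)\in\sigma(L)$ if and only if $x\in L$;
\item[(b)] $\sigma(L)\cap\sigma(L')=g[L\cap L']$ for distinct rows $L,L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=Y_1\times\dots\times Y_r$. Choose one-to-one maps $\map{\gamma_i}{Y_i}H$ with pairwise disjoint ranges $H_i$. Put $e_i=\eps\cdot(1,i,i^2,0,\dots,0)$, where $\eps>0$ is rational and so small that $\sum_i|e_i|<1$. Any set of at most three of the vectors $e_i$ is linearly independent. Define
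$$g(y_1,\dots,y_r)=p+\sum_l\gamma_l(y_l)e_l.$$
If $L$ is the row in direction $i$ with fixed coordinates $y_l$, $l\ne i$, define
$$\sigma(L)=\Bigl\{p+te_i+\sum_{l\ne i}\gamma_l(y_l)e_l\colon 0\loe t\loe1\Bigr\}.$$
Everything follows from this statement:
\begin{enumerate}
\item[($**$)] Suppose $\sum_lu_le_l=\sum_lu'_le_l$, and $u_l,u'_l\in H_l$ for all $l$ outside a set $W$ of at most two indices. Then $u_l=u'_l$ for all $l$.
\end{enumerate}
To prove it, fix $m\notin W$ and take a linear functional $\pi$ with rational coefficients such that $\pi(e_m)\ne0$ and $\pi(e_l)=0$ for $l\in W$. Then $\sum_{l\notin W}\pi(e_l)(u_l-u'_l)=0$. If $u_m\ne u'_m$, this is a nontrivial rational relation in $H$, because the sets $H_l$ are pairwise disjoint. So $u_m=u'_m$ for all $m\notin W$. The remaining coefficients agree since the vectors $e_l$, $l\in W$, are independent.

By ($**$), the map $g$ is one-to-one, (a) holds, and distinct rows in the same direction have disjoint segments. If $L$ and $L'$ have different directions then, by ($**$), a common point of $\sigma(L)$ and $\sigma(L')$ has its $l$-th coefficient in $H_l$ for every $l$. So it belongs to $g[X]$, and (b) follows from (a).
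\end{proof}

\begin{theorem}\label{main} Let $d\goe2$ and $n\goe3$. There is a bijection $\map f{\R^d}{\R^n}$ which maps every algebraic curve onto a proper polygonal line.
\end{theorem}

\begin{proof}
Take $C_\al$, $P_\al$, $X^*$ and the grids $X_0,X_1,\dots$ from Theorem \ref{decomposition}. Choose $H\subs B$ with $|H|=|B\setminus H|=\cont$ and let $F=\Q(H)$. Then $\R$ has transcendence degree $\cont$ over $F$. Apply Lemma \ref{draw} to $X_m$ with $p=(3m,0,\dots,0)$. The unit balls around these points are pairwise disjoint. So we get a one-to-one map $\map g{X^*}{F^n}$ and segments $\sigma(L)$ such that (a) and (b) of Lemma \ref{draw} hold for all points of $X^*$ and all rows of all the grids.

Let $\Aaa_\al$ consist of the segments $\sigma(L)$ with $C(L)=C_\al$, together with the singletons $\{g(x)\}$ for those $x\in C_\al\cap X^*$ which lie on no such row $L$. By (G2) and Lemma \ref{draw}, the members of $\Aaa_\al$ are pairwise disjoint. By (G3), each of the balls contains only finitely many of them, so $\Aaa_\al$ is countable and locally finite.

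We verify the assumptions of Proposition \ref{extend}. Conditions (1) and (2) hold by Theorem \ref{decomposition}, and the sets in (2) are finite. Condition (3) follows from Lemma \ref{draw}(a), since $L\subs C(L)$. A row is assigned to only one curve, so (4) follows from Lemma \ref{draw}(b). The proposition now provides the required bijection.
\end{proof}

\begin{corollary} For every $n\goe3$ there is, in ZFC, a bijection of\/ $\R^n$ which maps each circle onto a curve composed of countably many line segments. The curves can be taken to be closed subsets of\/ $\R^n$ homeomorphic to $\R$.
\end{corollary}

\begin{remark}
For $d\goe3$ the target space in Theorem \ref{main} cannot be the plane. Choose two intersecting circles in each of uncountably many parallel planes of $\R^d$. If a one-to-one map sends all these circles onto polygonal lines, then the image of each pair contains a triod. By Moore's theorem \cite{Moore}, the plane does not contain uncountably many pairwise disjoint triods.
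\end{remark}

\section{An application: analytic curves and the continuum hypothesis}\label{analytic}

By an {\em analytic curve} in $\R^d$ we mean a connected one-dimensional real-analytic submanifold which is a closed subset of $\R^d$. There are $\cont$ of them, and by the identity theorem two distinct ones have countable intersection. So Corollary \ref{underCH} applies to analytic curves. We show that in this case CH cannot be removed.

The first lemma is a variant of the pressing-down proof of the $\Delta$-system lemma, with polynomial relations in place of intersections.

\begin{lemma}\label{delta} Let $\Sigma_\delta\subs\R^N$ be countable for $\delta<\omega_2$. There are a set $A\subs\omega_2$ of cardinality $\aleph_1$, a countable family $\Ree$ of algebraic sets, and sets $R(\delta,s)\in\Ree$ with $s\in R(\delta,s)$ for $\delta\in A$, $s\in\Sigma_\delta$, having the following property. If $\delta_0<\delta_1<\dots$ are in $A$, $s_j\in\Sigma_{\delta_j}$ and $R(\delta_j,s_j)=R$ for all $j\in\omega$, then every real polynomial vanishing at all $s_j$ vanishes on $R$.
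\end{lemma}

\begin{proof}
Let $K_\delta$ be the field generated by the coordinates of the points of $\bigcup_{\gamma<\delta}\Sigma_\gamma$. For $s\in\Sigma_\delta$ let $R(\delta,s)$ be the set of real zeros of the ideal of all polynomials over $K_\delta$ vanishing at $s$. These ideals are finitely generated, so all the sets $R(\delta,s)$, $s\in\Sigma_\delta$, are defined over a countable field $k_\delta\subs K_\delta$. If $\delta$ has cofinality $\omega_1$ then $k_\delta\subs K_\gamma$ for some $\gamma<\delta$. By Fodor's lemma, one $\gamma$ works for $\aleph_2$ many $\delta$. The field $K_\gamma$ is the union of an increasing $\omega_1$-sequence of countable fields. So there are a countable field $k$ and a set $A$ of cardinality $\aleph_1$ such that $k_\delta\subs k$ for $\delta\in A$. Let $\Ree$ consist of all algebraic sets in $\R^N$ defined over $k$.

Let $\delta_j$, $s_j$, $R$ be as in the statement and let $p$ vanish at all $s_j$. Denote by $W_j$ the space of real polynomials of degree at most $\deg p$ which vanish at $s_0,\dots,s_{j-1}$. These spaces are finite-dimensional, so $W_j=W_{j+1}$ for some $j$. The space $W_j$ is given by linear equations with coefficients in $K_{\delta_j}$, so it has a basis consisting of polynomials over $K_{\delta_j}$. They vanish at $s_j$, and hence on $R(\delta_j,s_j)=R$. As $p\in W_j$, the same is true for $p$.
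\end{proof}

A {\em real entire function} is an entire function which is real on $\R$. Its graph $G_\phi=\setof{(a,\phi(a))}{a\in\R}$ is an analytic curve, and so is each vertical line $V_a=\{a\}\times\R$. Following Erd\H os \cite{Erdos}, we shall use series
\begin{equation}\label{series}
\phi(z)=\sum_{j\in\omega}\eps_j\prod_{i<j}(z-c_i),
\end{equation}
where the $c_j$ are distinct reals and the $\eps_j$ are real. Such a series defines a real entire function provided that each $\eps_j$, $j>0$, is small enough in terms of $j$ and $c_0,\dots,c_{j-1}$. The value $\phi(c_j)$ depends only on the terms with index at most $j$, and it ranges over an interval when $\eps_j$ does.

\begin{theorem}\label{CH} Let $d\goe2$ and $n\goe3$. The following are equivalent.
\begin{enumerate}
\item[(a)] CH holds.
\item[(b)] There is a bijection $\map f{\R^d}{\R^n}$ which maps every analytic curve onto a polygonal line.
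\item[(c)] There is a one-to-one map $\map f{\R^2}{\R^n}$ which maps every vertical line and every graph of a real entire function onto a union of countably many segments.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a)$\implies$(b) is a case of Corollary \ref{underCH}. For (b)$\implies$(c), restrict the map to a plane. Suppose now that $f$ is as in (c) and $\cont\goe\aleph_2$.

For $s=(u,v)\in\R^{2n}$ write $[s]=[u,v]$. Fix distinct reals $a_\delta$, $\delta<\omega_2$, and countable sets $\Sigma_\delta\subs\R^{2n}$ such that $f[V_{a_\delta}]=\bigcup_{s\in\Sigma_\delta}[s]$. Take $A$, $\Ree$ and $R(\delta,s)$ from Lemma \ref{delta}. Fix a countable base of $\R^{2n}$. For $R\in\Ree$ and a basic open set $U$ let
$$A(R,U)=\setof{\delta\in A}{\Sigma_\delta\cap R\cap U\ne\emptyset}.$$
Choose a countably infinite set $J\subs A$ which contains two elements of every set $A(R,U)$ that has at least two elements. Let $E$ consist of the ends of the segments $[s]$, for $s\in\Sigma_\delta$ and $\delta\in A$, and of the points $f(a_\delta,q)$, for $\delta\in J$ and $q\in\Q$. Then $|E|\loe\aleph_1$.

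\begin{claim}\label{twopoints} Let $\phi$ be a real entire function with $\phi(a_\delta)\in\Q$ for all $\delta\in J$. Then $f[G_\phi]$ contains a segment joining two distinct points of $E$. \end{claim}

\begin{proof}
The points $w_\delta=f(a_\delta,\phi(a_\delta))$, $\delta\in A$, are pairwise distinct, and
\begin{equation}\label{single}
f[G_\phi]\cap f[V_{a_\delta}]=\{w_\delta\}.
\end{equation}
Some segment $h=[p,q]\subs f[G_\phi]$ contains uncountably many of them. If two of these belong to $E$, we are done. Otherwise there is an uncountable set $A'\subs A$ such that, for $\delta\in A'$, the point $w_\delta$ is an inner point of $h$ and of a nondegenerate segment $[s_\delta]$ with $s_\delta\in\Sigma_\delta$. By \eqref{single}, the segments $h$ and $[s_\delta]$ are not parallel. Shrinking $A'$, we may assume that $R(\delta,s_\delta)=R$ for all $\delta\in A'$.

Call $s=(u,v)$ {\em coplanar with $h$} if the vectors $q-p$, $u-p$, $v-p$ are linearly dependent. This is a system of polynomial equations in $s$, and each $s_\delta$, $\delta\in A'$, satisfies it. By Lemma \ref{delta}, every $s\in R$ is coplanar with $h$.

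Fix $\delta\in A'$. If $s=(u,v)$ is coplanar with $h$ and close to $s_\delta$, then $q-p$ and $v-u$ are independent and $u-p$ lies in their span. So the equation $p+\lambda(q-p)=u+\mu(v-u)$ has a unique solution $(\lambda,\mu)$, which depends continuously on $s$. For $s=s_\delta$ this solution lies in $(0,1)^2$. Hence $s_\delta$ has a basic neighborhood $U_\delta$ such that $[s]$ meets $h$ for every $s\in R\cap U_\delta$.

Two elements of $A'$ have the same neighborhood $U$, and both belong to $A(R,U)$. By the choice of $J$, there are distinct $\delta,\delta'\in J\cap A(R,U)$. Then $h$ meets both $f[V_{a_\delta}]$ and $f[V_{a_{\delta'}}]$, so by \eqref{single} it contains $w_\delta$ and $w_{\delta'}$. These points belong to $E$.
\end{proof}

Enumerate $\setof{a_\delta}{\delta\in J}$ as $c_0,c_1,\dots$ and consider the series \eqref{series}. At each step there are at least two sufficiently small values of $\eps_j$ which make $\phi(c_j)$ rational, and they give different values of $\phi(c_j)$. So there are $\cont\goe\aleph_2$ functions satisfying the assumption of Claim \ref{twopoints}. Since $|E|\loe\aleph_1$, two distinct ones, say $\phi$ and $\psi$, yield the same pair of points of $E$. Then $f[G_\phi]\cap f[G_\psi]$ contains a nondegenerate segment. As $f$ is one-to-one, $\phi$ and $\psi$ agree on an uncountable set, which is a contradiction.
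\end{proof}

Even under CH, the full conclusion of Theorem \ref{main} is not available for analytic curves.

\begin{prop} No one-to-one map $\map f{\R^2}{\R^n}$ sends every vertical line and every graph of a real entire function onto a proper polygonal line.
\end{prop}

\begin{proof}
Suppose $f$ is such a map. By the Baire category theorem, for each $a\in[0,1]$ there are $m\in\omega$ and an open interval $I$ with rational ends such that the set $\setof y{|f(a,y)|\loe m}$ is nonmeager, hence uncountable, in every open subinterval of $I$. Fix $m$ and $I$ which work for all $a$ from an uncountable set $M\subs[0,1]$.

We choose distinct $c_j\in M$ and coefficients $\eps_j$ in \eqref{series} recursively, so that all partial sums map $[0,1]$ into $I$. The points $w_j=f(c_j,\phi(c_j))$ will have norm at most $m$, and no three of them will be collinear. At step $j$, consider the finitely many straight lines spanned by pairs of the points $w_i$, $i<j$. The sets $f[V_a]$ are pairwise disjoint, so only countably many of them share a nondegenerate segment with one of these lines. Take a new $c_j\in M$ outside this countable set of exceptions. Then the lines meet $f[V_{c_j}]$ in a countable set. The admissible values of $\eps_j$ let $\phi(c_j)$ range over an open subinterval of $I$. So we can choose $\eps_j$ in such a way that $|w_j|\loe m$ and $w_j$ lies on none of the lines.

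The set $f[G_\phi]$ now contains a bounded infinite set without three collinear points. Such a set cannot be covered by finitely many segments, so $f[G_\phi]$ is not a proper polygonal line.
\end{proof}

\end{document}
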